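\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\const}{\mathscr{C}_X}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ver}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\vrs}{\widehat{\mathcal{O}}_{\mathrm{vir}}}
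\newcommand{\opp}{\mathrm{opp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ahat}{\hat{a}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Exotic Quantum Difference Equations from a Single Alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every alcove in the space of slopes of a Nakajima quiver variety determines a
system of $q$-difference equations, called exotic. A theorem of Dinkins expresses
its fundamental solution as a vertex function whose descendants are stable
envelopes. We give a short proof which makes no estimate on the solutions. Ratios
of the vertex functions of adjacent alcoves give one factorization of the ordinary
quantum difference operator, the wall-crossing operators of Okounkov and Smirnov
give another, and such a factorization is unique. We also prove that the
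undetermined scalar in the Okounkov--Smirnov formula is $1$. The theorem implies
this, and the original argument uses it implicitly.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Dinkins's thesis \cite{Din},
which solves a family of difference equations from representation theory by counts
of quasimaps. We begin with the statement. Precise conventions are in
Section~\ref{s:prelim}.

Let $X$ be a Nakajima quiver variety whose quiver has vertex set $I$, and let $\K$
be its localized equivariant $K$-theory. Quasimaps from $\mathbb{P}^1$ to $X$ that
are relative at $0$ and nonsingular at $\infty$ are counted by the capping operator
$\Psi(z)\in\End(\K)(q)[[z]]$ of \cite{Ok}. Here $q$ rotates $\mathbb{P}^1$ and
$z=(z_i)_{i\in I}$ records the degree.

Okounkov and Smirnov \cite{OS} found the difference equation of $\Psi$ in $z$. They
attach an operator $\bB_w(z)$ to each wall $w$ of a periodic hyperplane arrangement
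in the space of slopes. Given an alcove $\nabla$ and a line bundle $\sL$, let a
path from $\nabla$ to $\nabla-\sL$ cross the walls $w_1,\dots,w_n$. Put $m_k=1$ if
$w_k$ is crossed from its positive to its negative side, and $m_k=-1$ otherwise. Set
\begin{equation}\label{product}
\bB^{\nabla}_{\sL}=\bB_{w_n}^{m_n}\cdots\bB_{w_1}^{m_1}.
\end{equation}
If $\nabla_*$ is the alcove of small anti-ample slopes, their main theorem says
that, for any such path,
\begin{equation}\label{OS}
\Psi(zq^{\sL})\,\sL=\const\,\sL\,\bB^{\nabla_*}_{\sL}(z)\,\Psi(z).
\end{equation}
Here $\const$ is an undetermined scalar series in $z$, which may depend on $\sL$.

\begin{Definition}[\cite{Din}]
The exotic quantum difference equations of an alcove $\nabla$ are
\begin{equation}\label{exotic}
\Psi^{\nabla}(zq^{\sL})\,\sL=\const\,\sL\,\bB^{\nabla}_{\sL}(z)\,\Psi^{\nabla}(z),
\qquad \Psi^{\nabla}(0)=1 .
\end{equation}
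\end{Definition}

Aganagic and Okounkov \cite{AO} used stable envelopes to turn classes on $X$ into
descendant insertions. Their construction makes sense for any alcove. It gives two
vertex functions $\ver^{\nabla}$ and $\Omega^{\nabla}$, with the insertion at
$\infty$ and at $0$ respectively. Write $A^{\chi}$ for the adjoint of $A$ under the
pairing $\chi(\alpha\otimes\beta)$.

\begin{Theorem}[\cite{Din}, Section 3.2.3]\label{main}
For every alcove $\nabla$, the system \eqref{exotic} has a unique solution, and
\[
\Psi^{\nabla}=(\Omega^{\nabla})^{\chi}=(\ver^{\nabla})^{-1}.
\]
\end{Theorem}

The only earlier proof we know is that of \cite{Din}, which studies the solution
$\Psi^\nabla$ itself. It estimates $\Psi^\nabla$ at $q=\infty$ after moving $\nabla$
into the anti-ample cone, and at $q=0$ by an induction on the difference equation.
It then runs two rigidity arguments, the second using the degeneration formula.

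We argue in the other direction. One rigidity argument shows that the ratio $\bG_w$
of the vertex functions on the two sides of a wall $w$ becomes independent of $q$
when $z$ is shifted to that wall, just as $\bB_w$ does. The vertex functions solve
the exotic equations built from the $\bG_w$, because the product telescopes. At the
single alcove $\nabla_*$, the results of \cite{AO} and \cite{OS} then equate a
product of $\bG$'s with a product of $\bB$'s. Along a straight path, different
walls contribute different powers of $q$, so the factors agree one at a time.

If $\const=1$, this is the whole proof. That equality is listed as a conjecture in
\cite[Section 5.2.5]{Din}, but it cannot be avoided: by
Proposition~\ref{geom}(3) below, Theorem~\ref{main} implies it. The estimate at
$q=0$ in \cite[Section 3.2.1]{Din} also relies on it. That estimate needs
$\const(zq^s)$ to be bounded for arbitrarily negative $s$, whereas only the limit
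at $s=0$ is established there. We prove $\const=1$ by enlarging the framing. This
step alone uses the coproduct formula of \cite{OS}.

Several ideas are borrowed. The rigidity method and the weight estimate come from
\cite{Ok,AO}, and were applied to general alcoves in \cite{Din}, where it is also
noted that $\bB_w$ is a ratio of two exotic solutions. Unique factorization by
slopes is familiar from \cite{KS}. Limits at walls are studied for elliptic stable
envelopes in \cite{KoS}. Varying the framing to control vertex functions is the
method of \cite{Sm,Zhu}, and an identity like \eqref{vacuum} appears in
\cite[Section 1.3]{AO}. The recent preprint \cite{WC} also concerns wall-crossing
for these equations; we have seen only an excerpt and claim no priority over it.

Section~\ref{s:prelim} collects the published results we use, none of which is
taken from \cite{Din}. Section~\ref{s:proof} contains the proof.

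\section{Stable Envelopes, Quasimap Counts, and Wall-Crossing}\label{s:prelim}

\subsection{Quiver varieties and stable envelopes}

Let $X=\cM(\dv,\dw)$, with gauge group $G=\prod_i GL(V_i)$, Lie algebra
$\mathfrak g$, and stability condition $\theta=(1,\dots,1)$. This is the setting of
\cite[Section 3.2.2]{Din}, since the point $\star$ used there and below is stable
only for positive $\theta$.

We work equivariantly for the torus that scales the framings, the edges and the
symplectic form. Subtori with proper fixed locus are covered by specialization. Fix
one of the standard polarizations $T^{1/2}$ of \cite[Section 2.2.7]{MO}, or its
opposite, given by the same formula for all dimensions. We write
$E_{\opp}=\hbar^{-1}E^*$, so that $TX=T^{1/2}+T^{1/2}_{\opp}$, and we write
$\Lambda^\bullet E=\prod(1-y)$ over the Chern roots $y$ of $E$.

We identify $\sL=\bigotimes(\det V_i)^{\ell_i}$ with $\ell\in\mathbb Z^I$, and
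slopes with points $s\in\mathbb R^I$. The substitution $z\mapsto zq^s$ multiplies
$z^d$ by $q^{(s,d)}$, and $|d|=\sum d_i$. The hyperplanes $(s,\beta)\in\mathbb Z$
with $0<\beta\le\dv$ cut $\mathbb R^I$ into alcoves. This arrangement does not
depend on $\dw$. A \emph{wall} is an open face of codimension one, and its positive
side is the one toward which $\theta$ points. Superfluous walls do no harm, since
their operators $\bB_w$ are trivial.

We use the following properties of stable envelopes
\cite[Section 9]{Ok}, \cite[Section 2]{OS}.
\begin{itemize}
\item[(S1)] A splitting $\dw=\dw_1+\dw_2$ gives a one-dimensional torus with fixed
components $\cM(\dv_1,\dw_1)\times\cM(\dv_2,\dw_2)$. Take the chamber in which maps
from the second framing to $V$ are attracting. The envelope of a class on one
component vanishes on every other component whose $|\dv_1|$ is not smaller. On its
own component it acts as multiplication by
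$\pm(\det N_-/\det T^{1/2}_{\ne0})^{1/2}\Lambda^\bullet N_-^*$, where $N_-$ is the
repelling normal bundle and $T^{1/2}_{\neq 0}$ is the moving part of $T^{1/2}$.
\item[(S2)] $\Stab_{\nabla-\sL}=\sL^{-1}\Stab_{\nabla}\sL$.
\item[(S3)] (Triangle lemma.) If a subtorus $A'\subset A$ is spanned by a face of
the chamber, then $\Stab_A=\Stab_{A'}\circ\Stab_{A/A'}$.
\item[(S4)] The inverse of $\Stab_{-\mathfrak C,T^{1/2},\nabla}$ is the adjoint of
$\Stab_{\mathfrak C,T^{1/2}_{\opp},-\nabla}$, up to a sign on each fixed component.
\end{itemize}

\subsection{Descendant insertions}

Let $Y=\cM(\dv,\dw+\dv)$, with new framing spaces $V_i'$ and polarization
$T^{1/2}+\hbar^{-1}\bigoplus_i\Hom(V_i,V'_i)$. Let $\star\in Y$ be the point at
which $V'\to V$ is an isomorphism and all other maps vanish. It is fixed by
$\prod GL(V_i')\cong G$. Apply the envelope (S1) for the splitting $\dw+\dv$ to a
class $\alpha$ on the component $X$, and set
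\[
\bs^{\nabla}_{\alpha}=\Stab_{\nabla}(\alpha)\big|_{\star},\qquad
\bff^{\nabla}_{\alpha}=\bs^{\nabla}_{\alpha}/\Delta_{\hbar},\qquad
\Delta_\hbar=\Lambda^\bullet(\hbar\,\mathfrak g).
\]
These are functions of the Chern roots $x_{ij}$ of the $V_i$. Using
$T^{1/2}_{\opp}$ and $-\nabla$ instead defines $\bff^{\nabla}_{\opp,\alpha}$.

\begin{Proposition}[\cite{AO}, Sections 2.1--2.2]\label{window}
The descendant $\bff^\nabla_\alpha$ restricts to $\alpha$ on $X$. For
$s\in\overline\nabla$, the Newton polytope of $\bs^\nabla_\alpha$ in $x$ lies in
that of
$\prod_{i,j}x_{ij}^{s_i}\cdot\Lambda^\bullet(T^{1/2}+\hbar^{-1}\mathfrak g)^*$.
\end{Proposition}

The slope is small in \cite{AO}, but this plays no role here. The bound is the
degree axiom at $\star$ for the maximal torus of $\prod GL(V_i')$, which by (S3)
gives the same envelope.

\subsection{Quasimap counts}

A tautological class $E$ induces a class $\sE$ on the source of a quasimap, with
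fibers $\sE_0$ and $\sE_\infty$. Let $\sT$ be the class induced by $T^{1/2}$. We use
\[
\vrs=(-1)^{\deg\sT}\,\mathcal O_{\mathrm{vir}}\otimes
\left(\mathscr K_{\mathrm{vir}}\,\frac{\det\sT_\infty}{\det\sT_0}\right)^{1/2},
\]
divided by the constant $\mathscr K_X^{1/2}$ so that constant quasimaps contribute
$1$. In the notation of \cite{Din} this is the twist by $T^{1/2}_{\opp}$. The sign
is the shift of $z$ under which \eqref{OS} is stated in \cite{OS}. Define
\begin{align*}
\ver^{\nabla}(\alpha)&=\sum_d z^d\,\ev_{0,*}\big(\QM^d_{\mathrm{ns}\,0},\,
 \vrs\otimes\ev_\infty^*\bff^{\nabla}_{\alpha}\big),\\
\Omega^{\nabla}(\alpha)&=\sum_d z^d\,\ev_{\infty,*}\big(\QM^d_{\mathrm{ns}\,\infty},\,
 \vrs\otimes\ev_0^*\bff^{\nabla}_{\opp,\alpha}\big).
\end{align*}
Both operators have constant term $1$. Let $\ver_{\opp}$ be $\ver$ with
$T^{1/2}_{\opp}$ in place of $T^{1/2}$ throughout. Exchanging $0$ and $\infty$ gives
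\begin{equation}\label{flip}
\Omega^{\nabla}=\ver^{-\nabla}_{\opp}\big|_{q\mapsto q^{-1}} .
\end{equation}

The pushforwards are defined by localization \cite[Section 7.2]{Ok}. Over a
component $Z$ of the $\mathbb C^\times_q$-fixed locus of $\QM^d_{\mathrm{ns}\,0}$,
the $i$th tautological bundle has class $\sum_j x_{ij}\mathcal O(d_{ij})$. The
$j$th summand has fiber $x_{ij}$ at $0$ and $q^{-d_{ij}}x_{ij}$ at $\infty$. We have
$d_{ij}\ge0$, since stability makes the bundle generically globally generated.
Extend $\ahat(y)=(y^{1/2}-y^{-1/2})^{-1}$ multiplicatively. Up to the constant
above, $Z$ contributes to $\ver^\nabla(\alpha)$ the pushforward of
\begin{equation}\label{loc}
z^d\;\bff^{\nabla}_{\alpha}\big|_{\infty}\;(-1)^{\deg\sT}\,
\ahat\big(H^\bullet(\sT+\sT_{\opp})\big)
\left(\frac{\det\sT_\infty}{\det\sT_0}\right)^{1/2}.
\end{equation}
As usual, the factors of trivial $q$-weight stand for the virtual structure sheaf
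of $Z$. Those of $\Delta_\hbar$ cancel the moment map equations at $\infty$, giving
the reduced virtual class of \cite[Section 2.3]{AO}. None of these factors affects
growth in $q$.

Call a series in $z$ \emph{polynomial} if its coefficients are Laurent polynomials
in $q$. The polynomial series with constant term $1$ form a group.

\begin{Proposition}[\cite{Ok}, Section 7.4; \cite{AO}, Section 2.3]\label{capped}
The series $\Psi\ver^{\nabla}$ is polynomial.
\end{Proposition}

Indeed, it is the capped vertex, a proper pushforward. The cancellation of
$\Delta_\hbar$ uses only the support of the stable envelope, so it holds for every
slope.

\begin{Theorem}[\cite{AO}, Theorem 1]\label{AO}
$(\Omega^{\nabla_*})^{\chi}=\Psi$.
\end{Theorem}

Note that the envelopes in $\Omega^{\nabla_*}$ have the small ample slope
$-\nabla_*$, as in \cite{AO}.

\subsection{Wall-crossing operators}

The operator $\bB_w(z)$ is obtained by shifting $z$ in
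$\mathbf m(1\otimes S)(J_w^-)^{-1}$. Here $S$ is the antipode, $\mathbf m$ is the
product, and $J_w^-$ is a triangular solution of the ABRR equation
\cite[Section 5]{OS}. The second tensor factor of $J^-_w-1$ lowers $\dv$, and $q$
enters only through the shift $z\mapsto zq^{-s}$ with $s\in w$. We need three
properties that are read off from this construction:
\begin{equation}\label{Bprops}
\bB_w(0)=1,\qquad \bB_w(zq^s)\text{ is independent of $q$ for }s\in w,\qquad
\bB_w=1\text{ when }\dv=0 .
\end{equation}

\begin{Proposition}[\cite{OS}, Section 6]\label{coprod}
Let $\Stab$ be the envelope {\rm(S1)} for the alcove on the negative side of $w$.
Put $\kappa_k=(C\dv_k-\dw_k)/2$, where $C$ is the Cartan matrix. Then
\[
\Stab^{-1}\bB_w(z)\Stab
=J^-\,\big(\bB_w(z\hbar^{\kappa_2})\otimes\bB_w(z\hbar^{-\kappa_1})\big)\,J^+ ,
\]
where $J^+-1$ strictly lowers $|\dv_1|$ and $J^--1$ strictly raises it.
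\end{Proposition}

\section{Solutions of the Exotic Equations}\label{s:proof}

\subsection{Geometric wall-crossing operators}

Call a series \emph{bounded} if each coefficient stays bounded as $q\to0$ and as
$q\to\infty$. Real powers of $q$ are allowed. Extend multiplicatively the function
\[
\rho(y)=-\ahat(y-\hbar^{-1}y^{-1})=\hbar^{-1/2}\,\frac{1-\hbar y}{1-y},
\qquad \rho(0)=\hbar^{-1/2},\quad\rho(\infty)=\hbar^{1/2}.
\]
Let $\{p,p'\}=\{0,\infty\}$ and $H=H^\bullet(\sE(-p))$, which has rank $\deg\sE$.
Then $H^\bullet(\sE)=\sE_p+H$, and Serre duality gives
$H^\bullet(\sE_{\opp})=\sE_{\opp,p'}-\hbar^{-1}H^*$. Hence
\begin{equation}\label{serre}
(-1)^{\deg\sE}\,\ahat\big(H^\bullet(\sE+\sE_{\opp})\big)
=\ahat(\sE_p+\sE_{\opp,p'})\;\rho\big(H^\bullet(\sE(-p))\big).
\end{equation}

\begin{Lemma}\label{bounded}
For $s\in\overline\nabla$, the series $\ver^\nabla(zq^s)$ and $\Omega^\nabla(zq^s)$
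are bounded. For $\ver^\nabla$ this holds for each term \eqref{loc} separately.
\end{Lemma}

\begin{proof}
Apply \eqref{serre} with $\sE=\sT$ and $p=\infty$. The coefficient of $z^d$ in
\eqref{loc} becomes
\[
\frac{\ahat(\sT_{\opp,0})}{(\det\sT_0)^{1/2}}\cdot
\rho\big(H^\bullet(\sT(-\infty))\big)\cdot
\frac{\bs^\nabla_\alpha}{\Lambda^\bullet(T^{1/2}+\hbar^{-1}\mathfrak g)^*}
\bigg|_{x_{ij}\mapsto q^{-d_{ij}}x_{ij}} .
\]
The first factor is independent of $q$ and the second is bounded. The third is
$O(q^{-(s,d)})$ at both ends, by Proposition~\ref{window}. The claim for
$\Omega^\nabla$ follows from \eqref{flip}.
\end{proof}

Put $F^\nabla=(\Omega^\nabla)^\chi$. For a wall $w$ with $\nabla$ on its negative
side and $\nabla'$ on its positive side, define
\[
\bG_w=F^{\nabla}\ver^{\nabla'} .
\]
Define $\bG^\nabla_\sL$ by \eqref{product} with $\bG$ in place of $\bB$.

\begin{Proposition}\label{geom}
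For all alcoves $\nabla$, walls $w$ and line bundles $\sL$:
\begin{enumerate}
\item[(1)] $F^\nabla\ver^\nabla=1$;
\item[(2)] $\bG_w(zq^s)$ is independent of $q$ for $s\in w$;
\item[(3)] $F^\nabla(zq^\sL)\,\sL=\sL\,\bG^\nabla_\sL(z)\,F^\nabla(z)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{flip} and Proposition~\ref{capped}, one invertible series makes every
$\Omega^\nabla$ polynomial by left multiplication. So
$(\Omega^{\nabla_*})^{-1}\Omega^\nabla$ is polynomial. By Theorem~\ref{AO} and
Proposition~\ref{capped}, so is
\[
F^\nabla\ver^{\nabla'}
=\big((\Omega^{\nabla_*})^{-1}\Omega^\nabla\big)^\chi\,\big(\Psi\ver^{\nabla'}\big)
\]
for any two alcoves. If $s\in\overline\nabla\cap\overline{\nabla'}$, this series is
bounded after $z\mapsto zq^s$, by Lemma~\ref{bounded}. Its coefficient of $z^d$ is
therefore $q^{-(s,d)}$ times an operator independent of $q$. This proves (2). When
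$\nabla'=\nabla$, the slope $s$ ranges over an open set, so the coefficient vanishes
for $d\ne0$. This proves (1).

By (1), $\bG_w=F^\nabla(F^{\nabla'})^{-1}$, so the product telescopes:
$\bG^\nabla_\sL F^\nabla=F^{\nabla-\sL}$. By (S2),
$\bff^{\nabla-\sL}_\alpha=\sL^{-1}\bff^\nabla_{\sL\alpha}$, and in \eqref{loc} we
have $\sL^{-1}_\infty=q^{(\sL,d)}\sL_0^{-1}$. Thus
$\ver^{\nabla-\sL}(z)=\sL^{-1}\ver^\nabla(zq^\sL)\sL$. Inverting this gives (3).
\end{proof}

\begin{Remark}
Theorem~\ref{AO} only saves space. The degeneration formula of \cite{Ok} shows
directly that $F^\nabla\ver^{\nabla'}$ is polynomial, which gives (1). Also, $\Psi$
is bounded and tends to $1$ as $q\to0$ \cite[Section 7.1]{Ok}. The same holds for
$\ver^{\nabla_*}$, by Lemma~\ref{bounded} at $s=0$ and $s=-\epsilon\theta$. So the
polynomial series $\Psi\ver^{\nabla_*}$ equals $1$, which with (1) is
Theorem~\ref{AO}.
\end{Remark}

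\subsection{Uniqueness of the factorization}

Since $F^{\nabla_*}=\Psi$, comparing Proposition~\ref{geom}(3) with \eqref{OS} gives
\begin{equation}\label{compare}
\bG^{\nabla_*}_\sL=\const\,\bB^{\nabla_*}_\sL .
\end{equation}

\begin{Lemma}\label{unique}
Let $d\neq0$, and suppose that $\bG_w$ and $\bB_w$ agree in total degrees less than
$|d|$ for all walls. Then for every wall $w$, the coefficient $D_w$ of $z^d$ in
$\bG_w-\bB_w$ is a scalar. If $\const=1$ for all $\sL$, it is zero.
\end{Lemma}

\begin{proof}
The directions from a point $a\in\nabla_*$ to the given wall form an open set. So
there is $\sL\in\mathbb Z^I$ with $(\sL,d)\ne0$ such that the segment from $a$ to
$a-\sL$ crosses that wall. Move $a$ slightly so that the segment avoids all faces of
codimension at least two. Let it meet the walls $w_1,\dots,w_n$ at the points
$s_1,\dots,s_n$.

The coefficient of $z^d$ in $\bG^{\nabla_*}_\sL(\bB^{\nabla_*}_\sL)^{-1}$ is
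$\sum_k m_kD_{w_k}$. By \eqref{compare} this sum is a scalar, and it is zero if
$\const=1$. By \eqref{Bprops} and Proposition~\ref{geom}(2), $D_{w_k}$ is
$q^{-(s_k,d)}$ times an operator independent of $q$. The exponents $(s_k,d)$ are
distinct because $(\sL,d)\ne0$. Hence each term is a scalar, or zero, respectively.
\end{proof}

If $\const=1$, induction on $|d|$ now gives $\bG_w=\bB_w$, and
Proposition~\ref{geom}(3) becomes the exotic equation. It remains to remove the
scalar.

\subsection{The constant}

Let $\widetilde X=\cM(\dv,\dw+(1,\dots,1))$, with new framing weights $u_i$. A tilde
marks objects attached to $\widetilde X$. Scaling the new framing makes $X$ a fixed
component of $\widetilde X$. Its normal bundle is $N+N_{\opp}$, where
$N=\sum_iV_i/u_i$.

Fix a wall $w$, and let $\nabla$ be the alcove on its negative side. Let $\Stab_+$
be the envelope of slope $\nabla$ for which $N$ is attracting, and $\Stab_-$ the one
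for the opposite chamber. For an operator $A$ on the $K$-theory of $\widetilde X$,
let $[A]_\pm$ be the block of $\Stab_\pm^{-1}A\Stab_\pm$ from $X$ to $X$.

\begin{Lemma}\label{corner}
For both $A=\bB_w$ and $A=\bG_w$, we have
\[
[\widetilde A(z)^{-1}]_+=A(\hbar^{-1/2}z)^{-1},\qquad
[\widetilde A(z)]_-=A(\hbar^{1/2}z).
\]
\end{Lemma}

\begin{proof}
For $\bB_w$, use Proposition~\ref{coprod}. If the new framing is the second summand,
then $\Stab=\Stab_+$ and $X$ has the largest $|\dv_1|$. So $(J^-)^{-1}$ is the
identity on classes on $X$, and $(J^+)^{-1}$ does not change their $X$-component.
Since $\kappa_2=-(1,\dots,1)/2$ and $\bB_w=1$ on the second factor, the first
formula follows. If the new framing is the first summand, then $\Stab=\Stab_-$ and
$X$ has the smallest $|\dv_1|$. The second formula follows in the same way.

We turn to $\bG_w$. Let $s\in w$, and let $\nabla'$ be the alcove on the positive
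side. Then $s+\epsilon\theta\in\nabla'$ for small $\epsilon>0$, so
$\ver^{\nabla'}(zq^s)\to1$ as $q\to\infty$ by Lemma~\ref{bounded}. Parts (1) and (2)
of Proposition~\ref{geom} now give
\begin{equation}\label{limits}
\bG_w(zq^s)^{-1}=\lim_{q\to\infty}\ver^\nabla(zq^s),\qquad
\bG_w(zq^s)=\lim_{q\to\infty}F^\nabla(zq^s),
\end{equation}
and likewise for $\widetilde X$. So we compare $[\widetilde\ver^\nabla]_+$ with
$\ver^\nabla$.

Let $P=\widetilde T^{1/2}-T^{1/2}$. By (S1),
$[A]_+\alpha=e^{-1}(A\Stab_+\alpha)|_X$, where $e$ is the tautological expression
$\pm(\det P)^{-1/2}\,\ahat(N_{\opp})^{-1}$. We claim that
\begin{equation}\label{vacuum}
\widetilde\bff^{\nabla}_{\Stab_+\alpha}=e\,\bff^\nabla_\alpha .
\end{equation}
Consider the composites of envelopes $X\to\widetilde X\to\widetilde Y$ and
$X\to Y\to\widetilde Y$. By (S3), they are the envelopes for two adjacent chambers
of the torus that scales the two added framings separately. The common face is the
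diagonal subtorus, and $X$ is a whole component of its fixed locus. By (S3) again,
both composites equal the envelope for the diagonal. Restrict them to $\star\in Y$.
The first gives $\widetilde\bs^\nabla_{\Stab_+\alpha}$. The second gives
$e\,\bs^\nabla_\alpha$, by (S1) for $Y\subset\widetilde Y$. This proves
\eqref{vacuum}.

Now compute $[\widetilde\ver^\nabla]_+\alpha$, localizing also with respect to the
new framing. The fixed quasimaps that send $0$ into $X$ are the quasimaps to $X$,
and their virtual normal bundle is $H^\bullet(\sN+\sN_{\opp})$. So we get the sum of
the terms \eqref{loc} for $X$, each multiplied by
\[
\frac{e_\infty}{e_0}\left(\frac{\det\sP_\infty}{\det\sP_0}\right)^{1/2}
\frac{(-1)^{|d|}\,\ahat\big(H^\bullet(\sN+\sN_{\opp})\big)}
     {\ahat(\sN_0+\sN_{\opp,0})}.
\]
The last denominator comes from pushing forward to $\widetilde X$ and restricting
to $X$. The determinants of $\sP$ cancel against those in $e$. By \eqref{serre}
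with $p=0$, the multiplier equals
\[
\frac{(-1)^{|d|}\,\ahat\big(H^\bullet(\sN+\sN_{\opp})\big)}
     {\ahat(\sN_0+\sN_{\opp,\infty})}
=\rho\big(H^\bullet(\sN(-0))\big)
=\prod_{i,j}\prod_{k=1}^{d_{ij}}\rho(q^{-k}x_{ij}/u_i).
\]
This tends to $\hbar^{\mp|d|/2}$ as $q^{\pm1}\to\infty$. Each term \eqref{loc} is
bounded after $z\mapsto zq^s$, so
\begin{equation}\label{shift}
[\widetilde\ver^\nabla(zq^s)]_+-\ver^\nabla(\hbar^{\mp1/2}zq^s)\longrightarrow0
\qquad\text{as }q^{\pm1}\to\infty .
\end{equation}
The limit $q\to\infty$ and \eqref{limits} give the first formula.

By (S4), $[\widetilde F^\nabla]_-$ is the adjoint of the block
$[\widetilde\Omega^\nabla]_+$ formed with $T^{1/2}_{\opp}$ and $-\nabla$. By
\eqref{flip}, the behavior of this block as $q\to\infty$ is given by the case
$q\to0$ of \eqref{shift}, applied to $\ver_{\opp}^{-\nabla}$ and $-s$. Hence
$[\widetilde F^\nabla(zq^s)]_--F^\nabla(\hbar^{1/2}zq^s)\to0$ as $q\to\infty$. With
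\eqref{limits}, this is the second formula.
\end{proof}

\subsection{Identification of the solutions}

\begin{Theorem}\label{equal}
We have $\bG_w=\bB_w$ for every wall $w$, and $\const=1$.
\end{Theorem}

\begin{proof}
Fix $\dv$, and use induction on the total degree in $z$, for all framings and all
walls at once. The constant terms agree. Suppose the two series agree in degrees
less than $|d|$. Subtract the formulas of Lemma~\ref{corner} for $\bB_w$ from those
for $\bG_w$, and take the coefficient of $z^d$. This gives
\[
[\widetilde D_w]_+=\hbar^{-|d|/2}D_w,\qquad
[\widetilde D_w]_-=\hbar^{|d|/2}D_w .
\]
By Lemma~\ref{unique} for $\widetilde X$, the operator $\widetilde D_w$ is a scalar,
so the two left sides are equal. Therefore $D_w=0$. Finally, $\const=1$ by
\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{equal} and Proposition~\ref{geom}, the series
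$F^\nabla=(\Omega^\nabla)^\chi=(\ver^\nabla)^{-1}$ solves \eqref{exotic}. For
uniqueness, take $\sL=\theta$. The equation expresses
$q^{|d|}\Psi^\nabla_d\sL-\sL\Psi^\nabla_d$ through coefficients of lower degree. For
$d\neq0$, the map $M\mapsto q^{|d|}M\sL-\sL M$ is invertible at $q=0$, hence over
rational functions of $q$. So each $\Psi^\nabla_d$ is determined.
\end{proof}

\begin{Example}
Take one vertex, no edges, $\dv=\dw=1$ and $T^{1/2}=\Hom(W,V)-\mathfrak g$. Then $X$
is a point, and \eqref{loc} gives
\[
\ver^{(-1,0)}(z)=\sum_{d\ge0}\frac{(\hbar;q^{-1})_d}{(q^{-1};q^{-1})_d}
(\hbar^{-1/2}z)^d,\qquad \ver^{(0,1)}(z)=\ver^{(-1,0)}(z/q).
\]
The $q$-binomial theorem gives $\bG_0(z)=(1-\hbar^{-1/2}z)/(1-\hbar^{1/2}z)$. Every
operator here is a scalar, so Lemma~\ref{unique} alone cannot identify $\bG_0$ with
$\bB_0$. The proof of Theorem~\ref{equal} does so by passing to
$\widetilde X=T^*\mathbb P^1$.
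\end{Example}

\end{document}
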